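\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\aL}{\mathfrak{a}}
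\newcommand{\gL}{\mathfrak{g}}
\newcommand{\hL}{\mathfrak{h}}
\newcommand{\nL}{\mathfrak{n}}
\newcommand{\sL}{\mathfrak{s}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Automorphism groups of finite type domains]{A short proof of Zimmer's theorem on the automorphism group and limit set of a finite type domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer proved that if the limit set of a bounded pseudoconvex domain of finite type has at least two points, then the domain is a weighted homogeneous model, its automorphism group is an almost direct product of a compact group and a finite cover of ${\rm Aut}(\mathbb{B}_k)$, and its limit set is a smooth $(2k-1)$-sphere. We give a short proof of the full statement. Generalized eigenfunctions of one hyperbolic automorphism provide coordinates in which the boundary and all complete holomorphic vector fields are polynomial. The group is then read off from the resulting grading. The proof uses neither the Kobayashi metric nor S.-Y. Kim's rigidity theorem.
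\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Cb^d$ be a bounded domain and $\Aut(\Omega)$ its group of biholomorphisms. The \emph{limit set} $\Lc(\Omega)$ consists of the boundary points at which some orbit of $\Aut(\Omega)$ in $\Omega$ accumulates. The basic examples are the domains
\begin{align*}
\left\{ \abs{z_1}^2+\dots+\abs{z_k}^2+\abs{z_{k+1}}^{2n_{k+1}}+\dots+\abs{z_d}^{2n_d}<1\right\}
\end{align*}
with integers $n_j\geq 2$. Here the automorphisms of the unit ball $\Bb_k\subset\Cb^k$ lift to the domain, they account for the whole group up to a compact factor, and the limit set is $\partial\Bb_k\times\{0\}$. Zimmer~\cite{Z} showed that this picture persists for domains of finite type.

\begin{definition}
A \emph{weighted homogeneous polynomial domain} is one of the form
\begin{align*}
\Pc=\{(w,z)\in\Cb\times\Cb^{d-1}:\Imag w>p(z)\},
\end{align*}
where $p$ is a real polynomial and, for some positive integers $m_j$, we have $p(t^{1/m_1}z_1,\dots,t^{1/m_{d-1}}z_{d-1})=tp(z)$ for all $t>0$.
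\end{definition}

A group is the \emph{almost direct product} of two subgroups if they commute, generate it, and meet in a finite set.

\begin{theorem}[Zimmer]\label{thm:main}
Let $\Omega\subset\Cb^d$ be a bounded pseudoconvex domain whose boundary is $C^\infty$ and of finite type. If $\Lc(\Omega)$ has more than one point, then the following hold.
\begin{enumerate}
\item There is a biholomorphism from $\Omega$ onto a weighted homogeneous polynomial domain.
\item The number of connected components of $\Aut(\Omega)$ is finite.
\item There are closed subgroups $G$ and $N$ whose almost direct product is $\Aut(\Omega)$, such that $N$ is compact, $G$ is a connected Lie group with finite center, and there is an isomorphism $\rho:G/Z(G)\to\Aut(\Bb_k)$ for some $k\geq1$.
\item The limit set is a smooth submanifold of $\partial\Omega$ and admits a $\rho$-equivariant diffeomorphism $F$ onto $\partial\Bb_k$. Moreover, either $\dim\Lc(\Omega)\leq\dim\partial\Omega-2$, or else $\Lc(\Omega)=\partial\Omega$ and $\Omega$ is biholomorphic to $\Bb_d$.
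\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof.

\begin{remark} \
\begin{enumerate}
\item We quote only H. Cartan's theorems on bounded domains, two theorems on the boundary behavior of automorphisms (Section~\ref{sec:prelim}), and textbook Lie theory (Appendix~\ref{sec:appendix}). The original proof needs these inputs too.
\item The group $N$ will be the pointwise stabilizer of $\Lc(\Omega)$. The proof also shows that the order of $Z(G)$ divides $(k+1)m_1\cdots m_{d-1}$.
\end{enumerate}
\end{remark}

\subsection{Prior Work and Motivation}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{Z}. It takes part (1) from a 2010 rigidity theorem of S.-Y. Kim (see \cite[Section 1.3]{Z} and also~\cite{Kim}), and draws further information from her proof. It then uses a visibility theorem and a Wolff--Denjoy theorem from the geometry of the Kobayashi metric~\cite{BZ} to study invariant almost-geodesics, solvable subgroups, and centralizers. Real rank one comes from comparing Kobayashi distance with the adjoint representation, using the $KAK$ and Jordan decompositions. Finally $G$ is identified through invariant distributions on the boundary of its symmetric space. None of these steps is needed here.

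Several ideas below have earlier sources.
\begin{itemize}
\item Lemma~\ref{lem:hyp} is a standard convergence group argument~\cite{GM}, also used in~\cite{Z}. Lemma~\ref{lem:mu} is a metric-free version of the argument in~\cite[Section 3]{Z} that hyperbolic elements have positive translation length.
\item The work closest to Theorem~\ref{thm:model} is that of S.-Y. Kim and of K.-T. Kim and Yoccoz~\cite{KY}, who obtain a polynomial model from a CR contraction. We give a direct proof by the Poincar\'e--Dulac method for contractions~\cite{S,RR}, applied to functions rather than maps. The principle that functions which are finite under a contraction are polynomials appears, for formal power series, in~\cite[Proposition 3.7]{OrV}.
\item Grading tangent vector fields by weight and studying a field of weight one goes back, in this setting, to Bedford and Pinchuk~\cite{BP}.
\item Dividing by the kernel of the action on the limit set is standard for locally compact hyperbolic groups, see~\cite{CCMT}.
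\end{itemize}

\subsection{Structure of the paper}

The quoted analytic results are stated in Section~\ref{sec:prelim}. Section~\ref{sec:elements} proves part (1) of Theorem~\ref{thm:main}, and so replaces Kim's theorem. Section~\ref{sec:proof} proves parts (2)--(4). The appendix lists the facts we need about the ball and about Lie algebras of rank one.

\subsection{Outline of the Proof of Theorem~\ref{thm:main}}

Two limit points yield an automorphism $h$ with an attracting and a repelling fixed point. At the attracting point we choose holomorphic coordinates and a defining function which are generalized eigenfunctions of $f\mapsto f\circ h$. Every generalized eigenfunction is a polynomial in these coordinates. This gives both the model $\Pc$ and a grading of the Lie algebra of $\Aut(\Omega)$, whose lowest piece is the line $\Rb\,\partial_w$.

A short dynamical argument shows that $\Aut(\Omega)/N$ has a simple Lie algebra. The line $\Rb\,\partial_w$ forces this algebra to be $\mathfrak{su}(1,k)$. The center of $G$ is finite because the weights are rational. No outer automorphism of $\mathfrak{su}(1,k)$ is induced, because an automorphism of $\Pc$ cannot reverse $\partial_w$.

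\section{Preliminaries}\label{sec:prelim}

From now on $\Omega$ is as in Theorem~\ref{thm:main}, and $r$ is a smooth defining function which is negative on $\Omega$. We write $\Gamma=\Aut(\Omega)$ and $\Lc=\Lc(\Omega)$, and $\Gamma_0$ is the identity component of $\Gamma$.

\subsection{Finite type domains}

Finite type, in D'Angelo's sense, means that for each $x\in\partial\Omega$ the ratio ${\rm ord}(r\circ\gamma)/{\rm ord}(\gamma-x)$ is bounded over all non-constant holomorphic germs $\gamma:(\Cb,0)\to(\Cb^d,x)$. The supremum is the \emph{type} at $x$.

\subsection{Cartan's theorems}

\begin{theorem}[H. Cartan, see {\cite[Chapters 5 and 9]{N}}]\label{thm:cartan}
The group $\Gamma$ is a Lie group acting properly on $\Omega$. Its Lie algebra $\gL$ is the real Lie algebra of complete holomorphic vector fields on $\Omega$. An automorphism fixing a point of $\Omega$ is determined by its derivative there.
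\end{theorem}

We write $\exp(tX)$ for the flow of $X\in\gL$, so that $\Ad(g)X=g_*X$. Brackets are brackets of vector fields. If $X$ is tangent to a compact subgroup, then $\ad X$ is diagonalizable over $\Cb$ with imaginary eigenvalues. This applies when $X$ vanishes at a point $o\in\Omega$, and in that case the linear part $dX_o$ has the same property.

\subsection{Behavior at the boundary}

The first result combines work of Bell and Ligocka~\cite{BL}, Catlin~\cite{C}, and Bell~\cite{B} with~\cite[Chapter 5]{MZ}.

\begin{theorem}\label{thm:smooth}
The action of $\Gamma$ on $\Omega$ extends to a smooth action on $\overline\Omega$.
\end{theorem}

In particular, the fields in $\gL$ are smooth on $\overline\Omega$.

\begin{theorem}[Bell~\cite{B}]\label{thm:bell}
Let $o\in\Omega$ and $g_n\in\Gamma$. If $g_n(o)\to x\in\partial\Omega$ and $g_n^{-1}(o)\to y\in\partial\Omega$, then $g_n$ tends to $x$ uniformly on compact subsets of $\overline\Omega\setminus\{y\}$.
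\end{theorem}

By properness, every sequence leaving all compact subsets of $\Gamma$ has a subsequence to which Theorem~\ref{thm:bell} applies. Hence if $g_n(o)\to x\in\partial\Omega$ for one $o\in\Omega$, then $g_n$ tends to $x$ uniformly on compact subsets of $\Omega$. We abbreviate this to $g_n\to x$.

\section{Elements of the automorphism group}\label{sec:elements}

\begin{definition}
An element $h\in\Gamma$ is \emph{hyperbolic} if $h^n\to x$ and $h^{-n}\to y$ for two different points $x,y\in\partial\Omega$.
\end{definition}

By continuity, $h$ then fixes $x$ and $y$.

\subsection{Constructing a hyperbolic element}

\begin{lemma}\label{lem:hyp}
The group $\Gamma$ contains a hyperbolic element.
\end{lemma}

\begin{proof}
First we find $g_n\in\Gamma$ such that $g_n$ and $g_n^{-1}$ tend to different boundary points. Take $\phi_n\to a$ and $\psi_n\to b$ with $a\neq b$, and pass to subsequences along which the inverses converge too. If neither sequence will do, then $\phi_n^{-1}\to a$ and $\psi_n^{-1}\to b$. In that case $g_n=\phi_n\psi_n$ satisfies $g_n\to a$ and $g_n^{-1}\to b$ by Theorem~\ref{thm:bell}.

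Let $U,V\subset\overline\Omega$ be disjoint compact neighborhoods of the limits of $g_n$ and $g_n^{-1}$, both missing some $o\in\Omega$. By Theorem~\ref{thm:bell}, some $h=g_n$ satisfies $h(\overline\Omega\setminus V)\subset U$ and $h^{-1}(\overline\Omega\setminus U)\subset V$. Then $h^n(o)\in U$ and $h^{-n}(o)\in V$ for all $n\geq1$. So the positive powers of $h$ do not accumulate at the identity, and hence they leave all compact subsets of $\Gamma$.

Along a subsequence, $h^{n_j}\to x\in U$ and $h^{-n_j}\to y\in V$, and the first convergence is uniform on $U$. Since the sets $h^n(U)$ decrease, $h^n\to x$. In the same way $h^{-n}\to y$.
\end{proof}

\subsection{The derivative at the attracting point}

For the rest of this section $h$ is any hyperbolic element, with $h^n\to x$ and $h^{-n}\to y$. Translate so that $x=0$ and put $M=\overline\Omega\setminus\{y\}$. By Theorem~\ref{thm:bell}, $h^n$ tends to $0$ locally uniformly on $M$. The derivative $A=dh_0$ is invertible and complex linear. Also $r\circ h=\kappa r$ for a smooth positive function $\kappa$ on $\overline\Omega$. Let $\mu=\kappa(0)$.

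\begin{lemma}\label{lem:mu}
We have $\mu<1$.
\end{lemma}

\begin{proof}
Choose a smooth $\chi:\overline\Omega\to[0,1]$ equal to $1$ near $x$ and to $0$ near $y$. The sum
\begin{align*}
\tau=\sum_{n\geq0}\chi\circ h^{-n}
\end{align*}
is locally finite on $\Omega$. The support $K$ of $d\chi$ misses $x$ and $y$, so there is $n_0$ with $h^n(K)\cap K=\emptyset$ for $n\geq n_0$. Thus at each point at most $n_0$ terms of the sum have non-zero differential.

Let $\delta$ be the Euclidean distance to $\partial\Omega$. Since $\Omega$ is bounded, Cauchy's estimate gives $\norm{dh^{-n}}=O(1/\delta)$ uniformly in $n$. So $\norm{d\tau}=O(1/\delta)$, and integrating along normal lines gives $\tau=O(\log(1/\delta))$ near $\partial\Omega$. On the other hand, $\tau(h^n(o))\geq n-O(1)$ for a fixed $o\in\Omega$. Hence $\delta(h^n(o))$ decays exponentially, and so does $r(h^n(o))$. The ratio of consecutive terms of the last sequence is $\kappa(h^n(o))$, which tends to $\mu$. Therefore $\mu<1$.
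\end{proof}

Write $dr_0=-\Imag\ell_0$ with $\ell_0$ a complex linear form. Then $\ell_0\circ A=\mu\ell_0$. Extend $\ell_0$ to a basis $\ell_0,\dots,\ell_{d-1}$ of generalized eigenvectors of $\ell\mapsto\ell\circ A$, with eigenvalues $\lambda_0=\mu,\lambda_1,\dots,\lambda_{d-1}$.

The operator $h^*f=f\circ h$ is an automorphism of the Fr\'echet algebra $\Cc=C^\infty(M,\Cb)$. It preserves the following closed subspaces: the space $\Oc$ of functions holomorphic on $\Omega$, the space $r\Cc$ of functions vanishing on the boundary, and the ideal $I_q$ of functions whose derivatives of order less than $q$ vanish at $0$. For $\lambda\neq0$ and $q\geq 2$ let
\begin{align*}
\Ec_\lambda&=\{f\in\Cc:(h^*-\lambda)^sf=0\text{ for some }s\},\\
\Ec^q_\lambda&=\{f\in\Cc:(h^*-\lambda)^sf\in I_q\text{ for some }s\}.
\end{align*}
For instance $\ell_j\in\Ec^2_{\lambda_j}$ and $r\in\Ec^2_\mu$. In both families, multiplying functions multiplies eigenvalues, and conjugating a function conjugates its eigenvalue. We need two observations from linear algebra.

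\begin{enumerate}
\item[(J1)] \emph{If $V\subset\Cc$ is an invariant subspace, then each element of $V\cap\Ec_\lambda^2$ is congruent modulo $I_2$ to an element of $V\cap\Ec^q_\lambda$.}

Indeed, $V/(V\cap I_q)\to V/(V\cap I_2)$ is an equivariant surjection of finite dimensional spaces, so it is onto on each generalized eigenspace.

\item[(J2)] \emph{Suppose $\zeta_j\in\Ec^q_{\lambda_j}$ and $\zeta_j\equiv\ell_j$ modulo $I_2$ for $0\leq j<d$. Then each element of $\Ec_\lambda^q$ is congruent modulo $I_q$ to a linear combination of monomials $\zeta^\alpha\overline\zeta{}^\beta$ of eigenvalue $\lambda$, that is, with $\prod_j\lambda_j^{\alpha_j}\overline\lambda_j{}^{\beta_j}=\lambda$.}

Indeed, the monomials of degree less than $q$ form a basis of $\Cc/I_q$ consisting of generalized eigenvectors.
\end{enumerate}

\begin{lemma}\label{lem:weights}
There are integers $m_1,\dots,m_{d-1}\geq2$ with $\abs{\lambda_j}=\mu^{1/m_j}$. In particular, every eigenvalue of $A$ has modulus less than one.
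\end{lemma}

\begin{proof}
Let $q$ exceed the type at $0$. By (J1) there are $\zeta_j\in\Oc\cap\Ec^q_{\lambda_j}$ and $\varrho\in r\Cc\cap\Ec^q_\mu$ congruent to $\ell_j$ and $r$ modulo $I_2$. Replace the $\zeta_j$ by their Taylor polynomials of degree $q-1$. They are then holomorphic coordinates on a neighborhood of $0$ in $\Cb^d$.

Fix $j\geq1$. By the choice of $q$, the function $r$ vanishes to order less than $q$ along the $\zeta_j$-axis. Since $\varrho/r$ equals $1$ at $0$, the Taylor series of $\varrho$ contains a monomial $\zeta_j^a\overline\zeta_j{}^b$ with $m_j:=a+b<q$. The linear part of $\varrho$ is $-\Imag\zeta_0$, so $m_j\geq2$. By (J2), $\abs{\lambda_j}^{m_j}=\mu$.
\end{proof}

\subsection{The polynomial model}

Now that $h$ is known to be a contraction, we can remove the error terms in (J1) and (J2).

\begin{lemma}\label{lem:exact} \
\begin{enumerate}
\item If $V\subset\Cc$ is a closed invariant subspace, then each element of $V\cap\Ec^2_\lambda$ is congruent modulo $I_2$ to an element of $V\cap\Ec_\lambda$.
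\item If $\zeta_j\in\Ec_{\lambda_j}$ and $\zeta_j\equiv\ell_j$ modulo $I_2$ for $0\leq j<d$, then $\Ec_\lambda$ is spanned by the monomials $\zeta^\alpha\overline\zeta{}^\beta$ of eigenvalue $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a norm on $\Cb^d$ and a number $c$ with $\norm{A}<c<1$. We claim that every real partial derivative $\partial^\alpha h^n$ is $O(c^n)$, locally uniformly on $M$. For $\xi$ near $0$ we have $\norm{h(\xi)}\leq c\norm{\xi}$ and $\norm{dh_\xi}\leq c$. The first inequality gives the case $\alpha=0$. For $\alpha\neq0$ and large $n$, the chain rule and induction on $\abs{\alpha}$ give
\begin{align*}
\norm{\partial^\alpha h^{n+1}}\leq c\norm{\partial^\alpha h^n}+O(c^{2n}),
\end{align*}
because each remaining term contains at least two lower order derivatives of $h^n$. Dividing by $c^{n+1}$ and summing proves the claim.

Let $f\in I_q$. Each derivative of $f\circ h^n$ is a sum of products of some $(\partial^\beta f)\circ h^n$ with $\abs\beta$ derivatives of components of $h^n$. The first factor is $O(c^{n\max(q-\abs\beta,0)})$, so each product is $O(c^{qn})$. Fix $q\geq 2$ with $c^q<\abs\lambda$. Then the series
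\begin{align*}
-\sum_{n\geq0}\lambda^{-n-1}f\circ h^n
\end{align*}
converges in $\Cc$. It defines a two-sided inverse of $h^*-\lambda$ on $V\cap I_q$, for every closed invariant $V$.

For (1), by (J1) we may assume that the given $f$ satisfies $(h^*-\lambda)^sf\in V\cap I_q$. This function equals $(h^*-\lambda)^se$ for some $e\in V\cap I_q$, and $f-e$ is the required element. For (2), let $f\in\Ec_\lambda$ and subtract the combination of monomials given by (J2). The difference lies in $\Ec_\lambda\cap I_q$, which is zero since $h^*-\lambda$ is injective on $I_q$.
\end{proof}

On $\Cb\times\Cb^{d-1}$ give $w,\overline w$ weight $1$ and $z_j,\overline z_j$ weight $1/m_j$. The corresponding dilations are
\begin{align*}
D_t(w,z)=(tw,t^{1/m_1}z_1,\dots,t^{1/m_{d-1}}z_{d-1}),\qquad t>0.
\end{align*}

\begin{theorem}\label{thm:model}
There are a domain $\Pc=\{\Imag w>p(z)\}$, with $p$ a real polynomial homogeneous of weight one, and a diffeomorphism $\Psi:\overline\Omega\setminus\{y\}\to\overline\Pc$ which is holomorphic on $\Omega$ and sends $x$ to $0$. For every $X\in\gL$, the field $\Psi_*X$ has polynomial coefficients.
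\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exact}(1) there are $\zeta_j\in\Oc\cap\Ec_{\lambda_j}$ and $\varrho\in r\Cc\cap\Ec_\mu$ congruent to $\ell_j$ and $r$ modulo $I_2$. Taking the real part, we may assume that $\varrho$ is real. Put $\Psi=(\zeta_0,\dots,\zeta_{d-1})$. By Lemmas~\ref{lem:weights} and~\ref{lem:exact}(2), each element of $\Ec_\lambda$ is a polynomial in $\Psi,\overline\Psi$, homogeneous of weight $\log\abs\lambda/\log\mu$.

In particular $\varrho=R\circ\Psi$, where $R$ is a real polynomial of weight one with linear part $-\Imag w$. A non-linear monomial of weight one cannot involve $w$ or $\overline w$. So $R=p(z)-\Imag w$, which defines $\Pc$. Since $d\Psi_0$ is invertible and $\varrho$ is a defining function near $0$, the map $\Psi$ is a diffeomorphism from a neighborhood $W$ of $0$ in $M$ onto a neighborhood $W'$ of $0$ in $\overline\Pc$.

As $\zeta_j\circ h^{\pm1}\in\Ec_{\lambda_j}$, we have $\Psi\circ h^{\pm1}=Q_\pm\circ\Psi$ for polynomial maps $Q_\pm$ commuting with all $D_t$. For $\eta\in\overline\Pc$ near $0$ it follows that
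\begin{align*}
Q_\pm(\eta)\in\overline\Pc,\qquad Q_\pm Q_\mp(\eta)=\eta,\qquad Q_+^n(\eta)\to0.
\end{align*}
By dilation these statements hold for all $\eta\in\overline\Pc$. So $Q=Q_+$ is a diffeomorphism of $\overline\Pc$, and $\Psi=Q^{-n}\circ\Psi\circ h^n$ maps $h^{-n}(W)$ diffeomorphically onto $Q^{-n}(W')$. Each point of $M$ lies in $h^{-n}(W)$ for all large $n$, and each point of $\overline\Pc$ lies in $Q^{-n}(W')$ for all large $n$. Hence $\Psi:M\to\overline\Pc$ is a diffeomorphism.

Finally let $X\in\gL$. The functions
\begin{align*}
(X\zeta_j)\circ h^n=\left(\Ad(h^{-n})X\right)(\zeta_j\circ h^n),\qquad n\in\Zb,
\end{align*}
span a finite dimensional space, because $\gL$ and the span of the $\zeta_j\circ h^n$ are finite dimensional. So $X\zeta_j$ is a finite sum of elements of the spaces $\Ec_\lambda$, and is therefore a polynomial in $\Psi,\overline\Psi$. Being holomorphic, it is a polynomial in $\Psi$.
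\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemma~\ref{lem:hyp} and Theorem~\ref{thm:model} prove part (1). Fix a hyperbolic element $h$ and use $\Psi$ to identify $\overline\Omega\setminus\{y\}$ with $\overline\Pc$. Let $o=(i,0)\in\Pc$. The real translations in $w$ and the dilations $D_t$ lie in $\Gamma_0$. Their generators are
\begin{align*}
T=\partial_w\qquad\text{and}\qquad E=w\partial_w+\sum_j\frac{z_j}{m_j}\partial_{z_j}.
\end{align*}
Since $D_t(o)\to0$ as $t\to0$, the $\Gamma$-invariant set $\Lc$ contains $0$, and so it contains $\Rb\times\{0\}$.

\subsection{Constructing the groups $N$ and $G$}

\begin{lemma}\label{lem:minimal}
Every non-empty closed $\Gamma_0$-invariant set $\Lambda\subset\partial\Omega$ contains $\Lc$.
\end{lemma}

\begin{proof}
The translations move every point other than $y$. Theorem~\ref{thm:model}, applied to $h^{-1}$, gives a one-parameter group which moves $y$. So $\Lambda$ contains a point $\xi\neq y$, and hence contains $0=\lim_{t\to0}D_t(\xi)$. As $\Gamma_0$ is normal, the same applies to $g^{-1}\Lambda$ for every $g\in\Gamma$. Thus $\Lambda\supset\Gamma\cdot0$. This orbit has more than one point, so its closure contains $\Lc$ by Theorem~\ref{thm:bell}.
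\end{proof}

Let $N$ be the closed normal subgroup of $\Gamma$ fixing $\Lc$ pointwise, and let $\nL$ be its Lie algebra. The group $N$ is compact. Otherwise, by Theorem~\ref{thm:bell}, a sequence in $N$ would converge to a constant away from one point, while fixing infinitely many points.

\begin{lemma}\label{lem:commute}
Let $H_1,H_2\leq\Gamma$ be subgroups normalized by $\Gamma_0$. If $[H_1,H_2]\subset N$, then $H_1\subset N$ or $H_2\subset N$.
\end{lemma}

\begin{proof}
The fixed set of $H_j$ in $\partial\Omega$ is closed and $\Gamma_0$-invariant. By Lemma~\ref{lem:minimal}, it suffices to show that one of these two sets is non-empty. Suppose $g_n\to\xi\in\partial\Omega$ and the elements $g_n^{-1}cg_n$ stay in a compact subset of $\Gamma$. Then
\begin{align*}
c(\xi)=\lim_{n\to\infty} g_n\left(g_n^{-1}cg_n(o)\right)=\xi.
\end{align*}
If $H_1$ is relatively compact, take $g_n=D_{1/n}$ and $c\in H_1$. This shows that $H_1$ fixes $0$. Otherwise take $g_n\in H_1$ tending to a boundary point $\xi$, and $c\in H_2$. Then $g_n^{-1}cg_n\in cN$, so $H_2$ fixes $\xi$.
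\end{proof}

\begin{lemma}\label{lem:split}
We have $\gL=\sL\oplus\nL$, where $\sL$ is a simple ideal invariant under $\Ad(\Gamma)$. The kernel of the action of $\Gamma$ on $\sL$ is $N$.
\end{lemma}

\begin{proof}
The Lie algebra $\gL/\nL$ of $\Gamma/N$ is non-zero, since $T\notin\nL$. Let $\aL$ be a non-zero ideal in it. Let $H_1\leq\Gamma$ be the preimage of the connected subgroup with Lie algebra $\aL$, and let $H_2\supset N$ be the group of elements acting trivially on $\aL$. Lemma~\ref{lem:commute} gives $H_2=N$. So every non-zero ideal of $\gL/\nL$ has zero centralizer. Hence $\gL/\nL$ has no non-zero abelian ideal and no two commuting non-zero ideals, which means that it is simple. Taking $\aL=\gL/\nL$ shows that $\Gamma$ acts on $\gL/\nL$ with kernel $N$.

By averaging over $N$, the subalgebra of $\Ad(N)$-fixed vectors in $\gL$ maps onto $\gL/\nL$. By Levi's theorem it contains a subalgebra $\sL$ which maps isomorphically. Then $\gL=\sL\oplus\nL$ and $[\sL,\nL]=0$. Finally $\sL$ is the derived algebra of the centralizer of $\nL$, so it is $\Ad(\Gamma)$-invariant.
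\end{proof}

Let $G$ be the connected Lie subgroup with Lie algebra $\sL$. By Lemma~\ref{lem:split}, $G$ commutes with $N$ and $G\cap N=Z(G)$. We give $G$ its Lie group topology, and show in Lemma~\ref{lem:product} that it is closed.

\subsection{The Lie algebra of $G$ is $\mathfrak{su}(1,k)$}

A polynomial vector field $X$ has \emph{weight} $\nu$ if $[E,X]=\nu X$. Equivalently, its $\partial_w$-coefficient has weight $1+\nu$ and its $\partial_{z_j}$-coefficient has weight $1/m_j+\nu$. The operator $\ad E$ is diagonalizable on polynomial fields, with real eigenvalues. So by Theorem~\ref{thm:model}, $\gL$ is the direct sum of its weight spaces $\gL_\nu$. Inspecting coefficients gives two facts.

\begin{enumerate}
\item[(W1)] We have $\gL_\nu=0$ for $\nu<-1$, and $\gL_{-1}=\Rb T$. Here we use that $m_j\geq2$, and that $c\,\partial_w$ is complete on $\Pc$ only for real $c$.
\item[(W2)] A polynomial field of weight $\nu\geq0$ vanishes at $0$. If it commutes with $T$, then its coefficients depend only on $z$. In that case it vanishes along $\{z=0\}$, and does so to second order when $\nu\geq1$.
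\end{enumerate}

Write $E=E_{\sL}+Y$ with $E_{\sL}\in\sL$ and $Y\in\nL$. On $\nL$, the operator $\ad E=\ad Y$ is diagonalizable with eigenvalues that are both real and imaginary. Hence $\nL\subset\gL_0$, and so $T=[T,E]\in\sL$. In particular, $Y$ has weight zero and commutes with $T$. On $\sL$ we have $\ad E_{\sL}=\ad E$.

Appendix~\ref{sec:appendix} describes the Siegel model $\Hc_k$ of $\Bb_k$, its Lie algebra $\hL_k\cong\mathfrak{su}(1,k)$, and three fields $\widehat T,\widehat E,\widehat S\in\hL_k$.

\begin{lemma}\label{lem:su}
For some $k\geq1$ there is an isomorphism $\phi:\sL\to\hL_k$ with $\phi(E_{\sL})=\widehat E$ and $\phi(T)=\widehat T$.
\end{lemma}

\begin{proof}
Let $\aL\subset\sL$ be a maximal split subalgebra containing $E_{\sL}$ (see the appendix). Then $\aL\subset\gL_0$, so $\aL$ acts on the line $\gL_{-1}=\Rb T$. Suppose $X\in\aL$ and $[X,T]=0$. Then $X(o)=0$ by (W2), so $\ad X$ has imaginary eigenvalues. As $\aL$ is split, $X=0$. Therefore $\aL=\Rb E_{\sL}$, and by (W1) Proposition~\ref{prop:rank_one} applies.
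\end{proof}

Since $\Aut(\Hc_k)$ is connected with trivial center, $\phi$ integrates to a covering homomorphism
\begin{align*}
\rho:G\to\Aut(\Hc_k)\cong\Aut(\Bb_k)
\end{align*}
with kernel $Z(G)$. We also write $\rho$ for the induced isomorphism on $G/Z(G)$.

\subsection{Finite center}

\begin{lemma}\label{lem:center}
The center $Z(G)$ is finite, of order dividing $(k+1)m$ where $m=m_1\cdots m_{d-1}$.
\end{lemma}

\begin{proof}
Let $S=\phi^{-1}(\widehat S)$. We will show that the flow of $T+S$ is periodic. The field $S$ has weight one and $[T,S]=2E_{\sL}$. The polynomial field $2wE_{\sL}-w^2T$ has the same two properties, so by (W2) it differs from $S$ by $O(\abs z^2)$. Thus
\begin{align*}
T+S=(1+w^2)\partial_w+2w\Big(\sum_j\frac{z_j}{m_j}\partial_{z_j}-Y\Big)+O(\abs z^2).
\end{align*}
By (W2), $Y$ vanishes at $o=(i,0)$. So $T+S$ vanishes there too, with linear part $2i(\Delta-B)$, where
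\begin{align*}
\Delta=\diag(1,1/m_1,\dots,1/m_{d-1})\qquad\text{and}\qquad B=dY_o.
\end{align*}
Since $Y$ is independent of $w$ and commutes with $E$, the matrix $B=dY_0$ commutes with $\Delta=dE_0$. Both $B$ and $2i(\Delta-B)$ are diagonalizable with imaginary eigenvalues, being linear parts of elements of $\gL$ that vanish at $o$. On a common eigenvector, where $\Delta=\alpha$ and $B=i\beta$ with $\alpha,\beta$ real, the second matrix acts by $2i\alpha+2\beta$. So $\beta=0$, and therefore $B=0$.

Thus $\exp t(T+S)$ fixes $o$ with derivative $e^{2it\Delta}$. By Theorem~\ref{thm:cartan}, it is the identity for $t=2\pi m$. This gives a loop in $G$, whose image under $\rho$ is $\exp t(\widehat T+\widehat S)$, $0\leq t\leq2\pi m$. The image loop fixes $(i,0)$, with derivative $\diag(e^{2it},e^{it},\dots,e^{it})$. By Proposition~\ref{prop:ball}(2), its class in $\pi_1(\Aut(\Hc_k))\cong\Zb$ is $(k+1)m$. The degree of the covering $\rho$ is the index of $\rho_*\pi_1(G)$, so it divides $(k+1)m$.
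\end{proof}

\begin{remark}
Rationality of the weights is essential here. For the domain $\{\abs{z_1}^2+\abs{z_2}^{2a}<1\}$ with $a>1$ irrational, the corresponding group $G$ has infinite center and is not closed.
\end{remark}

\subsection{The almost direct product}

\begin{lemma}\label{lem:product}
We have $\Gamma=GN$, and $G$ is closed.
\end{lemma}

\begin{proof}
The homomorphism $\Gamma\to\Aut(\sL)$ has kernel $N$ and maps $G$ onto the inner automorphisms. Suppose $\Gamma\neq GN$. By Proposition~\ref{prop:ball}(3), this homomorphism is then onto, and some $g\in\Gamma$ satisfies $g_*T=-T$. So
\begin{align*}
g(i+t,0)=g(o)-(t,0)
\end{align*}
for real $t$. By the identity theorem the same holds whenever $\Imag t>-1$. But the right side lies outside $\Pc$ when $\Imag t$ is large, a contradiction.

Multiplication $G\times N\to\Gamma$ is now a surjective homomorphism of Lie groups, and its kernel is finite by Lemma~\ref{lem:center}. So it is a finite covering, hence a closed map. Thus $G$ is closed.
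\end{proof}

This completes the proof of part (3). Part (2) follows, since $G$ is connected and $N$ is a compact Lie group.

\subsection{The limit set}

Let $G_x$ be the stabilizer in $G$ of $x=0$, and let $P$ be the stabilizer in $\Aut(\Hc_k)$ of $0\in\partial\Hc_k$. The group $G_x$ contains $Z(G)$, because $Z(G)\subset N$. By (W2), its Lie algebra contains all fields in $\sL$ of non-negative weight. So $G_x\supset\rho^{-1}(P)$ by Proposition~\ref{prop:ball}(1). Since $P$ is a maximal subgroup and the flow of $T$ moves $x$, we get $G_x=\rho^{-1}(P)$.

The orbit map is therefore an injective immersion of the compact manifold $G/G_x\cong\partial\Bb_k$ into $\partial\Omega$, hence an embedding. Its image $G\cdot x=\Gamma\cdot x$ is a closed invariant subset of $\Lc$, so it equals $\Lc$ by Lemma~\ref{lem:minimal}. The inverse of this embedding is the required $\rho$-equivariant diffeomorphism $F$.

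In particular $\dim\Lc=2k-1$ and $k\leq d$. If $k<d$, then $\dim\Lc\leq\dim\partial\Omega-2$. Suppose that $k=d$. Then $\Lc$ is open and closed in $\partial\Omega$. The boundary is connected, since the graph $\partial\Pc$ is dense in it. So $\Lc=\partial\Omega$, and $G$ is transitive on $\partial\Omega$.

A point of $\partial\Omega\subset\Cb^d$ of largest Euclidean norm is strongly pseudoconvex, so by transitivity $0\in\partial\Pc$ is too. Hence $p$ contains every monomial $\abs{z_j}^2$, and every $m_j$ equals $2$. Thus $p$ is the sum of a positive definite Hermitian form and $\Imag b(z)$, with $b$ a holomorphic quadratic polynomial. Replacing $w$ by $w-b(z)$ and changing $z$ linearly turns $\Pc$ into $\Hc_d\cong\Bb_d$. This proves part (4), and with it Theorem~\ref{thm:main}. \qed

\appendix

\section{The ball and Lie algebras of rank one}\label{sec:appendix}

The facts in this appendix are standard, see~\cite[Chapters 3 and 4]{Go}, \cite[Chapter X]{H}, and~\cite[Chapter 5]{OV}. The Cayley transform identifies $\Bb_k$ with
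\begin{align*}
\Hc_k=\{(u,v)\in\Cb\times\Cb^{k-1}:\Imag u>\abs v^2\},
\end{align*}
and $\partial\Bb_k$ with $\partial\Hc_k\cup\{\infty\}$. The group $\Aut(\Hc_k)\cong\PU(1,k)$ is connected and has trivial center. Its Lie algebra $\hL_k$ contains
\begin{align*}
\widehat T=\partial_u,\qquad\widehat E=u\partial_u+\frac12\sum_jv_j\partial_{v_j},\qquad\widehat S=u^2\partial_u+u\sum_jv_j\partial_{v_j}.
\end{align*}
These satisfy $[\widehat E,\widehat S]=\widehat S$ and $[\widehat T,\widehat S]=2\widehat E$. The extreme eigenvalues of $\ad\widehat E$ are $\pm1$, and the $(-1)$-eigenspace is $\Rb\widehat T$.

\begin{proposition}\label{prop:ball} \
\begin{enumerate}
\item The action of $\Aut(\Hc_k)$ on $\partial\Bb_k$ is smooth and doubly transitive. In particular, the stabilizer $P$ of $0\in\partial\Hc_k$ is a maximal subgroup. It is connected, and its Lie algebra is the sum of the eigenspaces of $\ad\widehat E$ with non-negative eigenvalue.
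\item The stabilizer of $(i,0)$ is a maximal compact subgroup, identified with ${\rm U}(k)$ by the derivative at $(i,0)$. So $\pi_1(\Aut(\Hc_k))\cong\Zb$, and the class of a loop in this stabilizer is the winding number of its Jacobian determinant at $(i,0)$.
\item The inner automorphisms have index two in $\Aut(\hL_k)$. The map $(u,v)\mapsto(-\overline u,\overline v)$ induces an automorphism $\sigma$ of $\hL_k$ with $\sigma(\widehat T)=-\widehat T$ and $\sigma(\widehat E)=\widehat E$.
\end{enumerate}
\end{proposition}

Call an abelian subalgebra $\aL$ of a real simple Lie algebra \emph{split} if $\ad X$ is diagonalizable over $\Rb$ for every $X\in\aL$. The maximal split subalgebras are conjugate, and their dimension is the \emph{real rank}. The simple algebras of real rank one, with the dimension of the lowest restricted root space, are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
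$\mathfrak{so}(1,n)$, $n\geq3$ & $\mathfrak{su}(1,k)$, $k\geq1$ & $\mathfrak{sp}(1,n)$, $n\geq2$ & $\mathfrak{f}_{4(-20)}$\\ \hline
$n-1$ & $1$ & $3$ & $7$
\end{tabular}
\end{center}

\begin{proposition}\label{prop:rank_one}
Let $\sL$ be a real simple Lie algebra in which $\Rb X$ is a maximal split subalgebra. Suppose the least eigenvalue of $\ad X$ is $-1$, with eigenspace a line $\Rb T$. Then for some $k\geq1$ there is an isomorphism $\sL\to\hL_k$ sending $X$ to $\widehat E$ and $T$ to $\widehat T$.
\end{proposition}

\begin{proof}
By the table, $\sL\cong\hL_k$ for some $k$. By conjugacy we may assume that $X$ goes to a multiple of $\widehat E$, and comparing eigenvalues shows that this multiple is $\pm\widehat E$. The automorphism $(u,v)\mapsto(-1/u,v/u)$ reverses $\widehat E$, so we may take the sign to be positive. Then $T$ goes to a non-zero multiple of $\widehat T$. Composing with a dilation, and with $\sigma$ if necessary, makes this multiple one.
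\end{proof}

\end{document}
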